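\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\call{{\mathcal L}}
\newcommand\calp{{\mathcal P}}
\newcommand\calt{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bounded Negativity and Triangles in Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Bauer, Di Rocco, Harbourne, Huizenga, Lundman, Pokora and Szemberg showed
   that on the blow-up of the complex projective plane in any $s$ points, the
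   proper transform of a union of distinct lines has self-intersection greater
   than $-4s$. This note gives a short self-contained proof. We maximize a product
   of determinants on a compact set, and then count pairs and triples of lines.
   Neither the Miyaoka--Yau inequality nor the existence of a balanced metric is
   used, and points of high multiplicity need no separate treatment.
\end{abstract}

\section{Introduction}\label{sect:intro}
   How negative can a curve on a fixed algebraic surface be? Over the complex
   numbers, which are our ground field throughout, the expected answer is the following.
\begin{conjecture}[Bounded Negativity Conjecture]
   On each smooth projective surface the self-intersection numbers of reduced
   curves are bounded from below.
\end{conjecture}
   In order to study the effect of blowing up on such a bound, the authors of
   \cite{BDH} introduced $H$--constants. Their main theorem
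   \cite[Theorem 3.3]{BDH} says that the linear $H$--constant of $\P^2$ is at
   least $-4$. Their proof rests on Hirzebruch's inequality \cite{Hir83}, and
   through it on the Miyaoka--Yau inequality. Pencils and quasi-pencils, to
   which Hirzebruch's inequality does not apply, are checked separately.

   A much more elementary route has recently become available. De Borbon and
   Panov \cite[Corollary 4.1]{dBP26} reproved Langer's strengthening
   \cite{Lan03} of Hirzebruch's inequality as follows. If each point lies on
   fewer than $2d/3$ of the $d\geq4$ lines, then the arrangement is stable, and the
   Kempf--Ness theorem \cite{KN79} provides a \emph{balanced} Hermitian metric:
   one in which the unit normals $u_i$ of the lines satisfy
   $\sum u_iu_i^*=\frac d3I$. The sum of the numbers $|u_i^*u_j|^2$ is then
   known, and it is estimated from below one singular point at a time.
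   Kroeker and Lund \cite{KL26} argue similarly, starting from the radial
   isotropy theorem of Barthe \cite{Bar98} (see also \cite{For02}), and they
   apply the result to average multiplicities \cite[Corollary 3.6]{KL26}.
   For configurations that cannot be balanced, they first contract a suitable
   subspace \cite[Lemma 3.1]{KL26}. This is the simplest approach to the bound
   $-4$ that we know of in the literature. It needs a theorem leading from
   stability to a balanced (or nearly balanced) position, and a further argument
   for the unstable arrangements.

   In this note we dispense with both. The estimate at a single singular point
   and the summation over pairs of lines, that is, Lemma \ref{lem:vectors}\,a) and
   identity \eqref{eq:pairs} below, are those of \cite{dBP26} in different notation.
   The new step is to give up balancing. We maximize instead the product of
   $|\det(u_i,u_j,u_k)|$ over \emph{all} triangles of the arrangement. The maximum
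   exists for every arrangement, simply by compactness. At the maximum, a count of
   triples shows that the failure of balance is absorbed by a single singular point.
   The complete proof consists of Lemma \ref{lem:vectors} and the computation
   that follows it.

\section{Linear $H$--constants}\label{sect:constants}
   Let $\call=\{L_1,\ldots,L_d\}$ be a configuration of $d\geq1$ distinct lines in
   $\P^2$. For a point $P$ we write $m_P$ for the number of these lines that contain
   $P$. The points with $m_P\geq2$ are called \emph{singular}, and they form the set
   $\calp(\call)$.
\begin{definition}[{\cite[Definition 3.1]{BDH}}]
   For an arbitrary set $\calp$ of $s\geq1$ distinct points of $\P^2$ put
   $$H_L(\calp,\call)=\frac{d^2-\sum_{P\in\calp}m_P^2}{s}.$$
   The infimum of these numbers over all $\calp$ and all $\call$ is the
   \emph{global linear $H$--constant} $H_L$.
\end{definition}
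   The numerator is the self-intersection of the proper transform of
   $L_1+\cdots+L_d$ on the blow-up of $\P^2$ in $\calp$.

   From now on the letter $Q$ always runs through the singular points. Two distinct
   lines share exactly one of them, so
\begin{equation}\label{eq:count}
   \sum_Q\binom{m_Q}{2}=\binom d2.
\end{equation}
   A set $\{i,j,k\}$ of three indices is a \emph{triangle} if $L_i,L_j,L_k$ have
   no common point, and a \emph{concurrent triple} otherwise. We denote the set of
   triangles, which may be empty, by $\calt$.

\section{Bounded linear negativity}\label{sect:main}
   We prove \cite[Theorem 3.3]{BDH} in the following form.
\begin{theorem}[Lower bound for linear $H$--constants]\label{thm:main}
   For every configuration of lines $\call$ and every set $\calp$ of $s\geq1$
   points in the complex projective plane,
   $$H_L(\calp,\call)\geq-4+\frac4s.$$
   In particular $H_L\geq-4$.
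\end{theorem}
   The complex numbers enter only through the next lemma.
\begin{lemma}[Unit vectors attached to lines]\label{lem:vectors}
   For every configuration $\call$ there are unit vectors $x_1,\ldots,x_d$ in a
   Euclidean space with the following properties.
   \begin{itemize}
   \item[\rm a)] For each singular point $Q$, the vector $x_Q:=\sum_{L_i\ni Q}x_i$
      has length at least $m_Q/2$.
   \item[\rm b)] $\sum_{\{i,j,k\}\in\calt}(x_i+x_j+x_k)=0$.
   \end{itemize}
\end{lemma}
\begin{proof}
   Let $K$ be the compact set of all $d$--tuples $(u_1,\ldots,u_d)$ of unit vectors
   in $\C^3$ such that $\det(u_i,u_j,u_k)=0$ for every concurrent triple. The
   continuous function
   $$\Phi=\prod_{\{i,j,k\}\in\calt}|\det(u_i,u_j,u_k)|$$
   (an empty product being $1$) is positive at the point of $K$ given by normalized
   equations of the lines. Fix $(u_1,\ldots,u_d)\in K$ at which $\Phi$ is maximal,
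   and hence positive.

   Our Euclidean space is the space of traceless Hermitian $3\times3$ matrices with
   the inner product $\langle A,B\rangle=\frac32\tr(AB)$. For a unit column vector
   $u\in\C^3$ with conjugate transpose $u^*$, put $\mu(u)=uu^*-\frac13I$. Then
   $$\langle\mu(u),\mu(v)\rangle=\tfrac32|u^*v|^2-\tfrac12,$$
   and in particular $\|\mu(u)\|=1$. We take $x_i=\mu(u_i)$.

   a) Among the $u_i$ with $Q\in L_i$ no three are linearly independent, so
   some unit vector $v$ is orthogonal to all of them. Then
   $\langle x_Q,\mu(v)\rangle=-m_Q/2$, whence $\|x_Q\|\geq m_Q/2$.

   b) Let $A$ be the sum in question. For real $t$, replace each $u_i$ by
   $e^{tA}u_i/|e^{tA}u_i|$. The new tuple lies in $K$. Since $\det e^{tA}=1$, the
   value of $\log\Phi$ decreases by
   $$f(t)=\sum_{\{i,j,k\}\in\calt}
     \bigl(\log|e^{tA}u_i|+\log|e^{tA}u_j|+\log|e^{tA}u_k|\bigr),$$
   so $f'(0)=0$ by maximality. On the other hand, the derivative of
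   $\log|e^{tA}u_i|$ at $t=0$ is $u_i^*Au_i=\frac23\langle A,x_i\rangle$, so
   $f'(0)=\frac23\langle A,A\rangle$. Therefore $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
   For $d\leq2$ we trivially have
   $d^2-\sum_{P\in\calp}m_P^2\geq d^2(1-s)\geq4(1-s)$, so let $d\geq3$.
   Take the vectors of Lemma \ref{lem:vectors}, put $x=x_1+\cdots+x_d$, and let $O$
   be a singular point for which $\|x_O\|$ is largest.

   \textbf{Triples of lines.} Add up $x_i+x_j+x_k$ over all sets of three indices.
   The triangles contribute zero by b), and each concurrent triple belongs to exactly
   one singular point. Thus
   $$\binom{d-1}{2}\,x=\sum_Q\binom{m_Q-1}{2}\,x_Q.$$
   By \eqref{eq:count}, the nonnegative coefficients on the right satisfy
   $$\sum_Q\binom{m_Q-1}{2}=\sum_Q\Bigl(1-\frac2{m_Q}\Bigr)\binom{m_Q}{2}
     \leq\Bigl(1-\frac2d\Bigr)\binom d2=\binom{d-1}{2}.$$
   The triangle inequality now gives $\|x\|\leq\|x_O\|$.

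   \textbf{Pairs of lines.} Sorting the pairs by their intersection point, we get
\begin{equation}\label{eq:pairs}
   \|x\|^2-d=\sum_{i\neq j}\langle x_i,x_j\rangle=\sum_Q\bigl(\|x_Q\|^2-m_Q\bigr).
\end{equation}
   Apply a) to the terms with $Q\neq O$. As $m-4\leq m^2/4-m$ for every $m$,
   this yields
\begin{equation}\label{eq:key}
   \sum_{Q\neq O}(m_Q-4)\leq\sum_{Q\neq O}\Bigl(\frac{m_Q^2}{4}-m_Q\Bigr)
   \leq\|x\|^2-\|x_O\|^2+m_O-d\leq m_O-d.
\end{equation}
   Hence $\sum_Q(m_Q-4)\leq2m_O-d-4\leq d-4$.

   Finally, $m_P^2-4$ is nonnegative precisely when $P$ is singular. For an
   arbitrary set $\calp$ we therefore obtain, using \eqref{eq:count} once more,
   $$\sum_{P\in\calp}(m_P^2-4)\leq\sum_Q(m_Q^2-4)=d^2-d+\sum_Q(m_Q-4)\leq d^2-4.$$
   This says that $d^2-\sum_{P\in\calp}m_P^2\geq-4s+4$.
\end{proof}

   The first inequality in \eqref{eq:key} discards $\frac14(m_Q-4)^2$ at each
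   point $Q\neq O$. If we retain these terms, and do not replace $m_O$ by $d$, the
   same computation gives a sharper statement.
\begin{corollary}\label{cor:sharper}
   Every configuration $\call$ of $d\geq3$ lines with $s$ singular points has a
   singular point $O$ such that
   $$H_L(\calp(\call),\call)\geq
     -4+\frac1s\Bigl(4+2(d-m_O)+\frac14\sum_{Q\neq O}(m_Q-4)^2\Bigr).$$
\end{corollary}

\begin{remark}
   In \cite[Corollary 3.7]{BDH} pencils and quasi-pencils are excluded, and the
   bracket is replaced by $2d+t_2+\frac14t_3$, where $t_k$ counts the points of
   multiplicity $k$. That refinement is a rearrangement of Hirzebruch's inequality,
   which we neither use nor reprove.
\end{remark}

\begin{remark}
   The map $\mu$ is the usual moment map of $\P^2$, and differentiating along $e^{tA}$
   is the standard first-order computation behind \cite{KN79}. The analogue of
   Lemma \ref{lem:vectors}\,b) in $\C^2$ is the familiar fact that points on a
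   two-dimensional sphere which maximize the product of their mutual distances have
   their centroid at the centre. No stability condition appears in our proof because
   the maximizing tuple is not required to be projectively equivalent to $\call$.
\end{remark}

\section{Some special arrangements}\label{sect:examples}
   We end with two examples. The first explains the role of the point $O$, and the
   second shows how little the estimates can lose.
\begin{example}[Points of high multiplicity]
   Suppose that $m_Q>2d/3$ for some $Q$. Any unit vectors with property a) satisfy
   $\|x\|\geq m_Q/2-(d-m_Q)>0$. So the balancing condition of \cite{dBP26}, which
   in our notation reads $x=0$, cannot be met, whereas $\|x\|\leq\|x_O\|$ can.
   In the extreme case of a pencil with centre $O$ and $\calp=\{O\}$,
   Theorem \ref{thm:main} is an equality.
\end{example}

\begin{example}[The Wiman configuration]
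   Here $d=45$, and the $201$ singular points are distributed as $t_3=120$,
   $t_4=45$, $t_5=36$; see \cite[Section 4.2]{BDH}. Whichever of them is $O$,
   Corollary \ref{cor:sharper} gives $H_L(\calp(\call),\call)>-3.39$. The exact
   value is $-225/67\approx-3.36$.
\end{example}

\end{document}
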